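\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\newpar}{\subsection{}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\fu}{f^{\ast}}
\newcommand{\gu}{g^{\ast}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Singular metrics and adjoint bundles]{Singular metrics and the
Campana-Peternell problem for adjoint bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnell's fiber space conjecture, the part of the Campana-Peternell conjecture that goes
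beyond non-vanishing, is now a consequence of abundance. We study it for $K_X+M$, where $M$
has a semi-positive singular metric with trivial multiplier ideal; abundance is false for such
divisors. The conjecture holds over a given base if and only if that base is not uniruled.
Over an arbitrary base, it holds if the fibers are not uniruled or the relevant non-nef locus
is vertical, and it holds up to numerical equivalence if the fibers have dimension at most two.
\end{abstract}
\maketitle

\section{Introduction}

\newpar
Let $f \colon X \to Y$ be an algebraic fiber space, that is, a surjective morphism with
connected fibers between smooth complex projective varieties. Let $F$ be a very general fiber
and $H$ an ample divisor on $Y$. Schnell \cite{S} showed that a conjecture of Campana and
Peternell \cite{CP} amounts to the non-vanishing conjecture together with a positive answer,
for $L = K_X$, to the following question.

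\begin{problem} \label{prob}
Let $L$ be a $\QQ$-divisor on $X$ with $\kappa(F, L_F) \geq 0$, such that $m_0 L - \fu H$ is
pseudo-effective for some $m_0 \geq 1$. Does $mL - \fu H$ have a nonzero section for all large
and divisible $m$?
\end{problem}

Using singular metrics, Schnell proved this for $L = K_X$ when $Y$ is not uniruled, and he
asked whether metrics of the same kind exist over other bases \cite[\S21]{S}. Kim \cite{Kim}
and Zou \cite{Zou} approached the question through the canonical bundle formula; Kim settled,
among other things, the case where $K_F$ is represented by a rigid current. The full
Campana-Peternell conjecture was proved by OpenAI \cite{O1}, with the help of good minimal
models; see \cite{LA, CaoP} for accounts of abundance and non-vanishing.

\newpar
The natural setting for the metric technique is larger. Call a $\QQ$-divisor $L = K_X + M$
\emph{adjoint} if $M$ has a semi-positively curved singular hermitian metric $h$ with
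$\shI(h) = \shO_X$. Adjoint divisors on uniruled varieties need not be abundant, and the
generalized abundance theorem \cite{O2} does not apply to them.

In this note, we determine the bases over which Problem~\ref{prob} has a positive answer for
all adjoint divisors: they are exactly the varieties that are not uniruled
(Theorems~\ref{thm:main} and~\ref{thm:counter}). Schnell's hypothesis is therefore the true
boundary of his method. Over $\PP^1$, there is a three-dimensional counterexample in which
both $L$ and $M$ have smooth semi-positive metrics.

We also show that much survives over an arbitrary base. The answer is positive if $F$ is not
uniruled, which includes the case $L = K_X$. It is positive, with no condition on $F$ or $Y$,
if the non-nef locus of $m_0 L - \fu H$ misses a fiber. When $\dim F \leq 2$, it is positive
up to numerical equivalence. We have not been able to prove this numerical statement for
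fibers of arbitrary dimension.

\section{Formulations of the problem, and the rigid case}

\newpar \label{par:conventions}
We call a $\QQ$-divisor \emph{$\QQ$-effective} if some positive multiple has a nonzero section,
and \emph{numerically effective} if it is numerically equivalent to an effective divisor. For a
rational class, it makes no difference whether that divisor has rational or real coefficients,
because finitely many prime divisors span a rational polyhedral cone. A divisor is
\emph{horizontal} if all its components dominate $Y$, and \emph{vertical} if none do.

The hypotheses of Problem~\ref{prob} say that $L + \ell \fu H$ is $\QQ$-effective for
$\ell \gg 0$, and that $L - \varepsilon \fu H$ is pseudo-effective for $\varepsilon = 1/m_0$.
In particular, we can write
\begin{equation} \label{eq:E}
	L \sim_{\QQ} E + (\text{vertical}), \qquad \text{with $E$ effective and horizontal.}
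\end{equation}
The desired conclusion is that $L - \delta \fu H$ is $\QQ$-effective for some $\delta > 0$. By
\cite[Prop.~1.14]{Mori}, this is the same as
\[
	\kappa(X, L) = \kappa(F, L_F) + \dim Y.
\]

\newpar \label{par:currents}
A \emph{current} will always be a closed positive $(1,1)$-current. We use the standard results
of Siu, Skoda and Demailly freely \cite{D}, and we record two consequences.

First, suppose that $\shI(h) = \shO_X$, and let $h'$ be a semi-positively curved singular
metric on another $\QQ$-line bundle. By the openness theorem \cite{GZ}, we have
$\shI(h^p) = \shO_X$ for some $p > 1$. H\"older's inequality and Skoda's lemma then give a
constant $\nu_0 > 0$, depending only on $h$, such that $\shI(hh')$ is trivial at every point
where the Lelong number of $h'$ is less than $\nu_0$.

Second, let $T$ be a current on $X$. For almost every fiber $F$, the restriction $T_F$ is
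defined, and $\shI(kT_F) = \shI(kT) \cdot \shO_F$ for all $k \geq 1$. One inclusion is Fubini's
theorem, the other the Ohsawa-Takegoshi theorem. Letting $k \to \infty$, we see that for almost
every $F$, the divisorial part of $T_F$ is the restriction of the divisorial part of $T$.

\newpar
The next lemma is a variant of results of Nakayama \cite{N} and Lehmann \cite{Leh}. We include
a proof of the form that we need.

\begin{lemma} \label{lem:vertical}
Let $D$ be a pseudo-effective $\RR$-divisor on $X$ with $D_F \equiv 0$, and $A$ an ample
$\QQ$-divisor on $Y$. Then $D + \fu A$ is numerically equivalent to an effective vertical
divisor. If $D$ is a vertical $\QQ$-divisor, then $D + \fu A$ is $\QQ$-effective.
\end{lemma}

\begin{proof}
We may assume that $r = \dim F \geq 1$. By flattening, there are an algebraic fiber space
$g \colon X' \to Y'$ and birational morphisms $\mu \colon X' \to X$ and $\nu \colon Y' \to Y$
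with $f \mu = \nu g$, such that every prime divisor whose image in $Y'$ has codimension
$\geq 2$ is $\mu$-exceptional. Let $U \subseteq Y'$ be the complement of a divisor, chosen so
that $g$ is smooth over $U$. Pick a current $T$ in the class of $\mu^{\ast} D$, and K\"ahler
forms $\omega$ on $X'$ and $\omega'$ on $Y'$ in ample classes.

The positive measure $T \wedge \omega^{r-1} \wedge (\gu \omega')^{\dim Y}$ has mass zero. In
local coordinates adapted to $g$ over $U$, the coefficients of $T$ in the fiber directions
therefore vanish, and by positivity so do the mixed ones. As $T$ is closed and the fibers are
connected, $T$ is the pullback of a current on $U$. A multiple of $g_{\ast}(T \wedge \omega^r)$
extends this current to $Y'$. Remove its divisorial part along $Y' \setminus U$, and call the
result $T'$. The class $\beta$ of $T'$ lies in $N^1(Y')_{\RR}$.

By the support theorem, $T - \gu T'$ is a vertical $\RR$-divisor $V$. If a component of $V$
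dominates a divisor in $Y'$, then $\gu T'$ has generic Lelong number zero along it, and so its
coefficient is nonnegative. Hence $\mu_{\ast} V \geq 0$, and
\[
	D + \fu A \equiv \mu_{\ast} \gu (\beta + \nu^{\ast} A) + \mu_{\ast} V.
\]
Since $\beta + \nu^{\ast} A$ is big, the first assertion follows.

If $D$ is a vertical $\QQ$-divisor, we get $D + \frac{1}{2} \fu A \equiv V'$ for an effective
vertical $\QQ$-divisor $V'$. A multiple of the difference belongs to the kernel of
$\Pic^0(X) \to \Pic^0(F)$, whose identity component is $\fu \Pic^0(Y)$. The difference can
therefore be absorbed into the other half of $A$.
\end{proof}

\newpar
An effective divisor is \emph{rigid} if it is the only current in its class. The following
observation is the analogue of Kim's theorem \cite{Kim} for arbitrary $L$.

\begin{lemma} \label{lem:rigid}
Problem~\ref{prob} has a positive answer if the divisor $E_F$ in \eqref{eq:E} is rigid. It also
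has a positive answer if $\kappa(F, L_F) \geq \dim F - 1$.
\end{lemma}

\begin{proof}
Let $T$ be a current in the class of $L - \varepsilon \fu H$. If $E_F$ is rigid, then
$T_F = [E_F]$, and so $T \geq [E]$ by \S\ref{par:currents}. Thus $L - E - \varepsilon \fu H$ is
pseudo-effective, and $\QQ$-linearly equivalent to a vertical divisor. By
Lemma~\ref{lem:vertical}, $L - \frac{\varepsilon}{2} \fu H$ is $\QQ$-effective.

If $L_F$ is big, then $L + \ell \fu H$ is big for $\ell \gg 0$, hence so is $L$. If
$\kappa(F, L_F) = \dim F - 1$, replace $X$ by a birational model on which the Iitaka fibration
$g \colon X \to Z$ of $L + \ell \fu H$ is an algebraic fiber space. Its general fibers are
curves on which the $\QQ$-effective divisors $L + (\ell-1) \fu H$ and $\fu H$ have degree zero,
and so we may assume that $f$ factors through $g$. For $A$ ample on $Z$ and $m \gg 0$, the
divisor $mL - \gu A$ is pseudo-effective. Now apply the first assertion to $g$, with $E = 0$.
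\end{proof}

\newpar
Fibers that are not uniruled can be reduced to the rigid case. This is the only step that uses
abundance, in the following form: every projective klt pair with rational boundary and
pseudo-effective log canonical divisor has a good minimal model \cite{LA}.

\begin{proposition} \label{prop:fiber}
Problem~\ref{prob} has a positive answer if $F$ is not uniruled and $L - K_X$ is
pseudo-effective.
\end{proposition}

\begin{proof}
By \cite{BDPP}, $K_F$ is pseudo-effective, and so $\kappa(F) \geq 0$. For $\ell \gg 0$, there
are therefore effective divisors $D_0 \sim_{\QQ} K_X + \ell \fu H$ and
$D_1 \sim_{\QQ} L + \ell \fu H$. For small rational $c > 0$, we can choose a klt boundary
$\Delta \sim_{\QQ} c D_1 + (\ell+1) \fu H$. Then
\begin{equation} \label{eq:sum}
	K_X + \Delta \sim_{\QQ} D_0 + c D_1 + \fu H.
\end{equation}
Moreover, $mL - (K_X + \Delta)$ is pseudo-effective for $m \gg 0$, because $L - K_X$ and
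$L - \varepsilon \fu H$ are.

Let $\mu \colon X' \to X$ resolve the map to a good minimal model of $(X, \Delta)$, and let
$g \colon X' \to Z$ be the morphism to the canonical model. Then
$\mu^{\ast}(K_X + \Delta) \sim_{\QQ} \gu A + N$, with $A$ ample and $N$ effective and
exceptional over the minimal model. On a general fiber $G$ of $g$, the divisor $N_G$ is
exceptional for a birational morphism, and hence rigid. It follows that each of the three
summands in \eqref{eq:sum} restricts to a rigid divisor on $G$. In particular, $f \mu$ contracts
$G$. After further blow-ups, $Z$ is smooth and $f\mu$ factors through $g$. Since $A$ remains
big, $m \mu^{\ast} L - \gu A'$ is pseudo-effective for an ample divisor $A'$ and $m \gg 0$.
As $\mu^{\ast} L \sim_{\QQ} \mu^{\ast} D_1$ up to $g$-vertical divisors, Lemma~\ref{lem:rigid}
applies to $g$ and gives the result.
\end{proof}

\section{The main results}

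\newpar
Here is what we can prove in the positive direction. The \emph{non-nef locus} of a
pseudo-effective class $\alpha$ consists of the points at which, for some $t > 0$, a current
with minimal singularities in $\alpha + t[\omega]$ has positive Lelong number; here $\omega$ is
a K\"ahler form \cite{B}.

\begin{theorem} \label{thm:main}
Let $L$ be an adjoint divisor with $\kappa(F, L_F) \geq 0$, such that $m_0 L - \fu H$ is
pseudo-effective. Then $\kappa(X, L) = \kappa(F, L_F) + \dim Y$ in each of the following cases:
\begin{enumerate}
\item[(a)] $Y$ is not uniruled.
\item[(b)] $F$ is not uniruled.
\item[(c)] The non-nef locus of $m_0 L - \fu H$ is disjoint from some fiber.
\item[(d)] $F$ is a curve or a rational surface.
\end{enumerate}
Moreover, whenever $\dim F \leq 2$, the divisor $L - \delta \fu H$ is numerically effective for
some $\delta > 0$.
\end{theorem}

Case (b) is contained in Proposition~\ref{prop:fiber}. In the other cases, we move $k$ copies
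of $L - \varepsilon \fu H$ into $M$. As long as the multiplier ideal stays trivial on a fiber,
we obtain sections at the cost of a single copy of $K_Y$. A small $k$ is enough when $K_Y$ is
pseudo-effective. Otherwise $k$ has to be large, and we must get rid of the Lelong numbers.

\newpar
The source of sections is the following lemma, whose proof is the argument in
\cite[\S\S15--17]{S} with a twist added.

\begin{lemma} \label{lem:sections}
Let $M$ be a $\QQ$-divisor with a semi-positively curved singular metric $h$, such that
$\shI(h)$ is trivial along some fiber. If $\kappa(F, K_F + M_F) \geq 0$, then
$K_{X/Y} + M + \fu A$ is $\QQ$-effective for every ample $\QQ$-divisor $A$ on $Y$.
\end{lemma}

\begin{proof}
Write $h = e^{-\varphi}$. Since $\shI(h)$ is coherent, $e^{-\varphi}$ is locally integrable on
almost every fiber. For large and divisible $r$, such a fiber $F$ therefore carries a nonzero
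section $s$ of $r(K_F + M_F)$ with $\int_F |s|^{2/r} e^{-\varphi} < \infty$. By \cite{BP, PT},
the relative Bergman metric $e^{-\psi}$ on $r(K_{X/Y} + M)$ is semi-positively curved, and for
general $F$ it makes $|s|^2 e^{-\psi}$ bounded. Give the line bundle
$L_r = (r-1) K_{X/Y} + rM$ the metric $h_r = e^{-(1-1/r)\psi - \varphi}$. Then $s$ is
square-integrable for $h_r$, and the Ohsawa-Takegoshi theorem shows that
\[
	f_{\ast} \bigl( \shO_X(K_X + L_r) \otimes \shI(h_r) \bigr) \neq 0.
\]
According to \cite[Lem.~15.1]{S}, this implies that $K_X + L_r + a \fu H$ has a nonzero
section, for an integer $a$ that does not depend on $(L_r, h_r)$. Thus
$K_{X/Y} + M + \frac{1}{r} \fu(K_Y + aH)$ is $\QQ$-effective, and it remains to take $r$ large.
\end{proof}

\newpar
We now prove (a) and (c). Suppose that $P = L - \varepsilon \fu H$ has a semi-positively curved
singular metric $h_P$ such that $\shI(h h_P^k)$ is trivial along a fiber, for some rational
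$k > 0$. Lemma~\ref{lem:sections}, applied to $M + kP$, shows that
\begin{equation} \label{eq:k}
	(1+k) L - \fu \bigl( K_Y + k \varepsilon H - A \bigr)
\end{equation}
is $\QQ$-effective for every ample $A$. It is therefore enough to arrange that
$K_Y + k \varepsilon H$ is big. By \S\ref{par:currents}, every sufficiently small $k$ is
allowed. This proves (a), because $K_Y$ is then pseudo-effective \cite{BDPP}.

For (c), we use a theorem of Li, Wang, Zhou and Zhu \cite[Thm.~1.1]{LWZZ}: if the class
$\alpha$ of an adjoint divisor is pseudo-effective, then the Lelong numbers of a current with
minimal singularities in $\alpha$ are the limits, as $t \to 0$, of those for
$\alpha + t[\omega]$. In particular, they vanish outside the non-nef locus.

For small rational $c > 0$, the divisor $L + cP = K_X + (M + cP)$ is adjoint by
\S\ref{par:currents}. It equals $(1+c)P + \varepsilon \fu H$, and so its non-nef locus is
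contained in that of $P$. After replacing $\varepsilon$ by $c\varepsilon/(1+c)$, we therefore
have a metric $h_P$ whose Lelong numbers vanish along a fiber. Now every $k$ is allowed in
\eqref{eq:k}, and (c) follows.

\newpar
It remains to treat fibers of dimension at most two. By Lemma~\ref{lem:rigid} and (b), we may
assume that $F$ is a uniruled surface and that $\kappa(F, L_F) = 0$. It suffices to prove the
numerical statement. Indeed, when $F$ is rational, $\Pic^0(X) = \fu \Pic^0(Y)$, and so a
numerically trivial divisor can be absorbed into $\delta \fu H$.

Let $P_F$ be the positive part in the Zariski decomposition of $E_F$. It is effective and nef,
and $P_F^2 = P_F \cdot E_F = 0$. If $P_F = 0$, then $E_F$ is rigid \cite{B} and we are done, so
assume that $P_F \neq 0$. We note that
\begin{equation} \label{eq:nofibration}
	\text{$F$ has no fibration over a curve with fibers orthogonal to $P_F$.}
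\end{equation}
Otherwise $P_F$ would be a positive combination of fibers, and $\kappa(F, L_F)$ would be $1$.

\begin{lemma} \label{lem:curves}
Only finitely many curves on $F$ are orthogonal to $P_F$. The space of $\RR$-divisors that are
supported on these curves and numerically proportional to $P_F$ has a basis consisting of one
or two effective $\QQ$-divisors $\Phi_j \equiv P_F$, with disjoint connected supports.
\end{lemma}

\begin{proof}
By the Hodge index theorem, the intersection form on $P_F^{\perp}/\RR P_F$ is negative definite.
The curves of negative square in $P_F^{\perp}$ give distinct nonzero vectors in this space, any
two of which make an angle of at least $\pi/2$. There are only finitely many such vectors. Each
of the remaining curves in $P_F^{\perp}$ is numerically proportional to $P_F$, and is disjoint
from all the others.

By Zariski's lemma, the kernel of the intersection matrix of a connected component of the
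configuration is either zero or spanned by one effective $\QQ$-divisor $\Phi_j$, which we
normalize so that $\Phi_j \equiv P_F$. Three disjoint connected effective divisors with
proportional classes are rational multiples of fibers of a morphism to a curve
\cite[Thm.~2.1]{T}. By \eqref{eq:nofibration}, there are at most two $\Phi_j$.
\end{proof}

\newpar
Choose a current $T$ in the class of $L - \varepsilon \fu H$, and write
\[
	T = [G] + R,
\]
where $G$ is the horizontal divisorial part. Take $F$ as in \S\ref{par:currents}. Then $R_F$ has
no divisorial part, and so its class is nef. Since $P_F \cdot E_F = 0$, both $R_F$ and all the
components of $G_F$ are orthogonal to $P_F$. Thus $G$ has finitely many components, and the
Hodge index theorem gives $R_F \equiv c P_F$ with $c \geq 0$.

All Lelong numbers of $R_F$ vanish. Indeed, let $\nu$ be the Lelong number at a point. On the
blow-up of this point, the pullback of $R_F$ minus $\nu$ times the exceptional curve is a current
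without divisorial part. Its class is nef and has square $-\nu^2$, so $\nu = 0$. Because
restriction can only increase Lelong numbers, those of $R$ also vanish at every point of $F$.

If $c = 0$, Lemma~\ref{lem:vertical} applies to the class of $R$, and shows that
$L - \frac{\varepsilon}{2} \fu H$ is numerically effective. From now on, we assume that $c > 0$.

\newpar
The next step is where numerical equivalence enters.

\begin{lemma}
After adding a numerically trivial $\QQ$-divisor to $L$, we can choose $E$ in \eqref{eq:E} so
that $E \geq G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curves}, we have $E_F - G_F = \sum_j a_j \Phi_j$ with $\sum_j a_j = c > 0$.
There is nothing to do unless there are two terms, say with $a_1 > 0 > a_2$. The positive and
negative parts of $E - G$ then show that $\Phi_1$ and $\Phi_2$ are restrictions of horizontal
$\QQ$-divisors on $X$, which we denote by the same letters. We claim that $B = \Phi_1 - \Phi_2$ is
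numerically equivalent to a vertical divisor.

The divisor $B_F$ is numerically trivial, but not torsion, by \eqref{eq:nofibration}. So $F$ is
ruled over a curve of positive genus. These rulings fit together into a rational map
$p \colon X \dashrightarrow C$ over $Y$, where $C \to Y$ is an algebraic fiber space of relative
dimension one. The map $p$ is a morphism over the generic point of $Y$, and there
$B \sim_{\QQ} p^{\ast} B_C$ for a $\QQ$-divisor $B_C$ on $C$. Again by \eqref{eq:nofibration},
some component of $\Phi_1$ dominates $C$. Let $S$ be a resolution of this component on which $p$
is a morphism.

The generic Lelong number of $R$ along this component is zero. By Demailly's regularization
theorem, the class of $R$ therefore pulls back to a pseudo-effective class on $S$. Modulo vertical
divisors, the class of $R$ is $a_1 B + c \Phi_2$, and the pullback of $\Phi_2$ to $S$ is vertical.
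Since $a_1 > 0$, it follows that $B_C$ plus the pullback of a large multiple of $H$ becomes
pseudo-effective on $S$. It is then already pseudo-effective on $C$, because $S \to C$ is
generically finite. Consequently, $B + \ell \fu H$ is pseudo-effective for $\ell \gg 0$, and the
claim follows from Lemma~\ref{lem:vertical}.

Write $B \equiv V$, with $V$ a vertical $\QQ$-divisor, and choose a rational number $t$ with
$-a_2 < t < a_1$. Replace $L$ by $L - t(B - V)$ and $E$ by $E - tB$. The new difference $E - G$ is
$(a_1 - t) \Phi_1 + (a_2 + t) \Phi_2 \geq 0$.
\end{proof}

\newpar
We can now finish the proof. The new $L$ is still adjoint, because numerically trivial line bundles
have flat metrics. Fix an integer $k \geq 1$ such that $K_Y + (k\varepsilon - 1) H$ is ample. Let
$G'$ be a $\QQ$-divisor with $0 \leq G' \leq G$, and put $P = L - \varepsilon \fu H - G'$. The
current $R + [G - G']$ is the curvature of a singular metric $h_P$ on $P$. If $G'$ is close enough
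to $G$, the Lelong numbers of $h_P^k$ along $F$ are less than $\nu_0$, and so $\shI(h h_P^k)$ is
trivial along $F$. Moreover,
\[
	(L + kP)_F \sim_{\QQ} E_F + k(E_F - G'_F) \geq 0.
\]
Lemma~\ref{lem:sections}, applied to $M + kP$ and $A = H$, shows that
\[
	(1+k) L - k G' - \fu \bigl( K_Y + (k\varepsilon - 1) H \bigr)
\]
is $\QQ$-effective. This completes the proof of Theorem~\ref{thm:main}. \qed

\newpar
We come to the converse of (a).

\begin{theorem} \label{thm:counter}
Let $Y$ be a uniruled smooth projective variety. There are a smooth algebraic fiber space
$f \colon X \to Y$, whose fibers are ruled surfaces, and an adjoint divisor $L$ on $X$, such that
$\kappa(F, L_F) = 0$ and $L - \fu H$ is pseudo-effective, but $\kappa(X, L) = -\infty$.
\end{theorem}

\begin{proof}
The fiber will be the familiar ruled surface with a semi-positive line bundle that is not abundant.
The point is to twist it along $Y$. Let $C$ be an elliptic curve and $\eta \in \Pic^0(C)$ a line
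bundle of infinite order. Put $N = \eta \boxtimes \shO_Y(H)$ on $C \times Y$, and let
\[
	\pi \colon X = \PP(\shO \oplus N) \to C \times Y.
\]
Denote by $\xi$ the tautological class, with $\pi_{\ast} \shO_X(\xi) = \shO \oplus N$. It has a smooth
semi-positive metric, because $\shO$ and $N$ do. Omitting pullbacks from the notation, we have
$K_X = -2\xi + N + K_Y$, and there is a section $S$ of $\pi$ with $S \sim \xi - N$. For rational
numbers $s > 0$ and $0 < t \leq 1$, set
\[
	M = (s + 1 + t) \xi + (1-t) S - t \eta.
\]
This has a semi-positively curved metric whose only singularity is $(1-t)S$, and so
\[
	L = K_X + M \sim_{\QQ} s \xi + \fu (K_Y + tH)
\]
is adjoint. For divisible $m$, we have
\[
	\pi_{\ast} \shO_X(mL) = \bigoplus_{j=0}^{ms} \eta^{j} \boxtimes
		\shO_Y \bigl( m(K_Y + tH) + jH \bigr),
\]
and $\eta^j$ has a section only for $j = 0$. Hence $\kappa(F, L_F) = 0$ and
$\kappa(X, L) = \kappa(Y, K_Y + tH)$. On the other hand,
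\begin{equation} \label{eq:other}
	L \equiv sS + \fu \bigl( K_Y + (s+t) H \bigr).
\end{equation}
Since $Y$ is uniruled, we can take $t$ so small that $K_Y + tH$ is not pseudo-effective. Then take
$s$ so large that $K_Y + (s+t-1)H$ is ample.
\end{proof}

\newpar
Over the projective line, no singularities are needed.

\begin{example}
Take $Y = \PP^1$, $H = \shO(2)$ and $s = t = 1$. Then $X$ is a threefold, and the line bundles
$M = 3\xi - \eta$ and $L = \xi$ both have smooth semi-positive metrics. The divisor $L$ is effective
and $L - \fu H$ is pseudo-effective, yet $\kappa(X, L) = 0 < \dim Y$. So the Campana-Peternell
inequality can fail for an adjoint divisor that satisfies non-vanishing. In particular, the metric
asked for in \cite[\S21]{S} need not exist once a semi-positive twist is allowed.
\end{example}

These examples also show that \eqref{eq:k} is sharp. The metric with curvature $sS$ can be used for
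all $k < t/s$. In view of \eqref{eq:other}, the argument then makes $L - \fu(K_Y + uH)$
$\QQ$-effective for all rational $u < k(s+t)/(1+k)$, hence for all rational $u < t$. By the formula
for $\pi_{\ast}\shO_X(mL)$, this divisor is not $\QQ$-effective for any $u > t$.

\newpar
The same construction shows that Schnell's theorem for $K_X$ itself does not extend to compact
complex manifolds, whatever the base. We use non-K\"ahler families of tori, following an idea of
Atiyah and Wilson; see \cite[\S6]{F}.

\begin{example}
Let $U = \CC^{k+1}$, and let $V_{\RR} \subseteq V = U \oplus U^{\ast}$ be the real form consisting of
the pairs $(u, \langle -, u \rangle)$, for a hermitian inner product on $U$. For a line
$x \subseteq U$, the subspace $W_x = x \oplus \operatorname{Ann}(x)$ meets $V_{\RR}$ only in $0$.
Dividing $V/W_x$ by a fixed lattice in $V_{\RR}$ gives a holomorphic family of tori over $\PP^k$,
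whose relative canonical bundle is the pullback of $\det W = \shO(-2)$.

Now let $Y$ be any smooth projective variety of positive dimension, and define $X$ and $\xi$ as above.
Embed $X \subseteq \PP^k$ by a sufficiently ample divisor $A$, and let $X_1 \to X$ be the double cover
branched along a general member of $|2(\xi - K_X + 2A)|$. Pulling the family of tori back to $X_1$, we
get a compact complex manifold $Z$ whose canonical bundle is the pullback of $\xi$. The morphism
$Z \to Y$ has connected fibers, the general one of Kodaira dimension $0$, and $K_Z$ minus the pullback
of $H$ is pseudo-effective. Nevertheless, $\kappa(Z) = 0$.
\end{example}

\newpar
In Theorem~\ref{thm:counter}, the missing sections appear after a twist by a numerically trivial line
bundle, as \eqref{eq:other} shows. Theorem~\ref{thm:main} says that this is always so for fibers of
dimension at most two. Is $L - \delta \fu H$ numerically effective for every adjoint divisor as in
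Problem~\ref{prob}? The argument above depends on the fact that, on a surface, a current in a nef class
of square zero has no Lelong numbers beyond those of its divisorial part. In higher dimensions, one would
also have to deal with singularities in codimension two or more.

\end{document}
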